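\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{fullpage}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{thm3}{Theorem 3}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Rcal}{\mathcal{R}}
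\newcommand{\cfr}{\mathfrak{c}}
\newcommand{\dfr}{\mathfrak{d}}
\newcommand{\pfr}{\mathfrak{p}}
\newcommand{\qfr}{\mathfrak{q}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ha}{Ha}
\DeclareMathOperator{\ha}{ha}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Finite generation of the ring of Hilbert modular forms in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F\neq\QQ$ be a totally real field and let $p$ be a prime which is unramified in $F$. We prove that the ring of mod $p$ Hilbert modular forms of all weights is finitely generated if and only if $p$ is inert in $F$. We also determine all semi-ample automorphic line bundles on the special fiber of the Hilbert modular variety. The proof combines a convexity property of partial Hasse invariants with a general criterion for semi-ampleness over $\overline{\FF}_p$.
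\end{abstract}

\section*{Introduction}

This paper decides when the Hilbert modular forms of all weights in characteristic $p$ are generated by finitely many of them. Let $F$ be a totally real field of degree $d\geq 2$ and let $p$ be a prime which is unramified in $F$. Put $k=\overline{\FF}_p$ and $\Sigma=\Hom(\Ocal_F,k)$. The Frobenius automorphism $\sigma$ of $k$ acts on $\Sigma$, and its orbits $\Sigma_\pfr$ are indexed by the primes $\pfr\mid p$. Let $X$ be a Hilbert modular variety over $k$ of level prime to $p$ (see \ref{subsec-moduli}). Its Hodge bundle is a sum of line bundles $\omega_\tau$ for $\tau\in\Sigma$. For a weight $\kappa\in\ZZ^\Sigma$, put $\omega^\kappa=\bigotimes_\tau\omega_\tau^{\kappa_\tau}$. We are interested in the ring
\[
R=\bigoplus_{\kappa\in\ZZ^\Sigma}M_\kappa,\qquad M_\kappa=H^0(X,\omega^\kappa).
\]
The forms of parallel weight make up a finitely generated subring, whose projective spectrum is the minimal compactification $X^*$ of $X$.

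Over $\CC$, the analogue of $R$ is never finitely generated. Indeed, the weight of a nonconstant form has positive entries, and every such weight has a multiple which carries nonzero forms (\cite{Freitag}). The weights therefore span a cone which is not closed. This obstruction disappears in characteristic $p$. Goren and Goren--Oort (\cite{Goren,GO}) constructed partial Hasse invariants $\Ha_\tau$, and Diamond--Kassaei (\cite{DK}) and Goldring--Koskivirta (\cite{GK}) showed that their weights span the cone of weights of all nonzero forms. Thus one may ask whether the ring of mod $p$ automorphic forms is finitely generated, in this case or for a general Shimura variety. The corresponding statement for the stack of $G$-zips was conjectured by Koskivirta (\cite{Kos}). For Hilbert modular varieties, the answer depends on the prime:

\begin{thm1}
The $k$-algebra $R$ is finitely generated if and only if $p$ is inert in $F$.
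\end{thm1}

There is no restriction on $d$ or on the size of $p$. We do not answer the question for other Shimura varieties, such as Siegel modular varieties, nor for primes which ramify in $F$.

The main difficulty lies on the boundary of the minimal cone
\[
C_{\min}=\{\kappa\in\QQ^\Sigma \mid p\kappa_\tau\geq\kappa_{\sigma^{-1}\tau}\ \textrm{ for all }\tau\in\Sigma\}.
\]
By \cite{DK}, every nonzero form is the product of partial Hasse invariants and a form whose weight lies in $C_{\min}$. Tian--Xiao (\cite{TX}) conjectured that the interior of $C_{\min}$ is the ample cone, and Yang (\cite{Yang}) proved this. In particular, the weights on the boundary of $C_{\min}$ are nef. Nefness does not suffice for finite generation, and we need to know which of these weights are semi-ample. Here we call $\kappa$ semi-ample if a positive power of $\omega^\kappa$ is generated by its global sections. Write $\kappa_\pfr$ for the restriction of $\kappa$ to $\Sigma_\pfr$.

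\begin{thm2}
A nonzero weight $\kappa\in\ZZ^\Sigma$ is semi-ample if and only if $\kappa\in C_{\min}$ and $\kappa_\pfr\neq0$ for all $\pfr\mid p$. In this case, a positive power of $\omega^\kappa$ extends to a globally generated line bundle on $X^*$.
\end{thm2}

For example, if $p$ is inert, then the forms whose weights are multiples of $(1,p,\dots,p^{d-1})$ have no common zero, for the ordering $\tau,\sigma^{-1}\tau,\dots$ of $\Sigma$. Our proof does not use Yang's theorem, and recovers it for Hilbert modular varieties (Remark \ref{rmk-ample}).

To produce sections, we rely on the following statement, which we derive from theorems of Keel (\cite{Keel}), Koll\'ar (\cite{Kollar-quot}) and Cascini--Tanaka (\cite{CT}). Throughout, a curve is irreducible and projective.

\begin{thm3}
Let $Y$ be a reduced projective scheme over $k$ and let $\Lcal$ be a nef line bundle on $Y$. Let $\Rcal\subset Y\times Y$ be a reduced closed subscheme such that $\Rcal(k)$ is an equivalence relation on $Y(k)$. Assume:
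\begin{enumerate}[\upshape(a)]
\item The two pullbacks of $\Lcal$ to $\Rcal$ are numerically equivalent.
\item If $Z\subset Y$ is an irreducible closed subset of positive dimension on which $\Lcal$ is not big, then every point of $Z(k)$ lies on a curve in $Z$ which is contained in an equivalence class.
\end{enumerate}
Then $\Lcal$ is semi-ample.
\end{thm3}

Let us outline the proof of Theorem 2 when $p$ is inert. The Dieudonn\'e module of a point of $X$ gives a walk of length $d$ in a Bruhat--Tits tree. A partial Hasse invariant vanishes exactly when the walk turns back at the corresponding vertex. We call two points equivalent if one is obtained from the other by changing the walk while keeping its ends. The extremal rays $\Lambda_j$ of $C_{\min}$ are attached to the vertices of the walk, and their second differences are multiples of the weights of the partial Hasse invariants. Hence $j\mapsto\Lambda_j$ is convex along a geodesic, for the order defined by effective divisors. Since the class at the last vertex is $p^d\Lambda_0$, this bounds an ample class by a multiple of $\Lambda_0$. Every walk can be replaced by a geodesic followed by an oscillation along one edge, and this yields the hypotheses of Theorem 3.

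The change of a single vertex is the isogeny construction behind the description of Goren--Oort strata by Helm and Tian--Xiao (\cite{Helm,TX}). Those strata and their Hasse invariants are also the basis of \cite{DK,Yang}. The use of Keel's theorem to contract the fibers of a convolution map follows the proof by Bhatt--Scholze (\cite{BS}) of the projectivity of the Witt vector affine Grassmannian. When $p$ is not inert, the failure of finite generation comes from the partial Frobenius morphisms, and the argument is much shorter.

\section{Hilbert modular forms modulo $p$}

\subsection{Hilbert modular varieties}

The facts recalled in this section can be found in \cite{Rapoport,Chai,Katz,GO,AG}.

\subsubsection{The moduli space}\label{subsec-moduli}

Let $\dfr$ be the different of $F$. Fix a fractional ideal $\cfr$ prime to $p$ and an integer $N\geq4$ prime to $p$. Let $X$ be the $k$-scheme which classifies abelian schemes $A$ of relative dimension $d$, endowed with an action of $\Ocal_F$, a $\cfr$-polarization $\lambda\colon A\otimes\cfr\simeq A^\vee$ and an $\Ocal_F$-linear embedding $\mu_N\otimes\dfr^{-1}\to A$. It is smooth and connected of dimension $d$. We fix a totally positive element of $\cfr$ which is prime to $p$. It determines a polarization $\lambda_0\colon A\to A^\vee$ of degree prime to $p$.

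The de Rham cohomology of the universal abelian scheme decomposes as $\bigoplus_\tau\Hcal_\tau$. Each $\Hcal_\tau$ has rank two and contains the line bundle $\omega_\tau$, and $\lambda_0$ identifies $\Hcal_\tau/\omega_\tau$ with $\omega_\tau^{-1}$. The ring $R$ is the ring of regular functions on a $\GG_{\mathrm m}^d$-torsor over $X$. In particular it is a domain, and its field of fractions is finitely generated over $k$.

\subsubsection{Partial Hasse invariants}

Let $(e_\tau)_\tau$ be the standard basis of $\ZZ^\Sigma$. The Verschiebung induces a map $\omega_\tau\to\omega_{\sigma^{-1}\tau}^{p}$. This is the partial Hasse invariant $\Ha_\tau$, of weight
\[
\ha_\tau=pe_{\sigma^{-1}\tau}-e_\tau.
\]
Its zero scheme $Z_\tau$ is a nonempty, smooth and proper divisor. On $Z_\tau$, the subbundle $\omega_\tau\subset\Hcal_\tau$ is the kernel of the Verschiebung. It is therefore the image of the Frobenius, which is isomorphic to $(\Hcal_{\sigma^{-1}\tau}/\omega_{\sigma^{-1}\tau})^{\otimes p}$. Hence
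\begin{equation}\label{eq-onZ}
(\omega_\tau\otimes\omega_{\sigma^{-1}\tau}^{p})|_{Z_\tau}\simeq\Ocal_{Z_\tau}.
\end{equation}
We will use the main result of Diamond--Kassaei.

\begin{theorem}[\cite{DK}]\label{thm-DK}
If $p\kappa_\tau<\kappa_{\sigma^{-1}\tau}$, then every element of $M_\kappa$ is divisible by $\Ha_\tau$.
\end{theorem}

\subsubsection{The minimal compactification}\label{subsec-min}

The variety $X^*$ is normal and projective, and $X^*\setminus X$ is finite. Since $d\geq2$, the spaces $M_\kappa$ are finite-dimensional. The divisors $Z_\tau$ are proper, so they are Cartier divisors on $X^*$. The weights $\ha_\tau$ form a basis of $\QQ^\Sigma$, and we define a linear map
\[
\QQ^\Sigma\to\Pic(X^*)_\QQ,\qquad\kappa\mapsto[\kappa]
\]
by sending $\ha_\tau$ to the class of $Z_\tau$. For $\kappa\in\ZZ^\Sigma$, the restriction of $[\kappa]$ to $X$ is the class of $\omega^\kappa$. If $\kappa=\sum_\tau a_\tau\ha_\tau$ with $a_\tau\in\ZZ$, then by normality multiplication by $\prod_\tau\Ha_\tau^{a_\tau}$ gives an isomorphism
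\begin{equation}\label{eq-sections}
H^0\Big(X^*,\Ocal\Big(\sum_\tau a_\tau Z_\tau\Big)\Big)\simeq M_\kappa.
\end{equation}
These isomorphisms are compatible with products. Put $\one_\pfr=\sum_{\tau\in\Sigma_\pfr}e_\tau$ and $\one=\sum_\pfr\one_\pfr$. The class $[\one]$ is ample.

\subsubsection{$q$-expansions}

We evaluate forms on the Tate object $\mathrm{Tate}(q)=(\GG_{\mathrm m}\otimes\dfr^{-1})/q(\cfr^{-1})$, with its canonical polarization, level structure and differentials. This gives a ring homomorphism
\[
f\mapsto f(q)=\sum_\nu a_\nu(f)q^\nu
\]
on $R$, where $\nu$ runs over $0$ and the totally positive elements of $\cfr^{-1}$. It is injective on each $M_\kappa$.

\subsection{The extremal rays of the minimal cone}\label{subsec-rays}

For each $\pfr\mid p$, choose an element $\tau_{\pfr,0}\in\Sigma_\pfr$ and let $r_\pfr=|\Sigma_\pfr|$. When $\pfr$ is fixed, we omit it from the notation. For $i\in\ZZ$, put $\tau_i=\sigma^{-i}\tau_0$, and write $e_i$, $\kappa_i$, $\omega_i$, $\ha_i$, $Z_i$ for the objects attached to $\tau_i$. They only depend on $i$ modulo $r$. Define elements of $\QQ^\Sigma$ by
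\[
w_i=p^ie_i,\qquad\Lambda_j=\frac{w_{j+1}+\dots+w_{j+r}}{p^r-1}\qquad(i,j\in\ZZ).
\]
Since $w_{i+r}=p^rw_i$, we have
\begin{equation}\label{eq-Lambda}
\Lambda_{j+r}=p^r\Lambda_j,\qquad\Lambda_j-\Lambda_{j-1}=w_j,\qquad\Lambda_{j+1}-2\Lambda_j+\Lambda_{j-1}=p^j\ha_j.
\end{equation}
By the first two identities, any $\kappa\in\QQ^\Sigma$ satisfies
\begin{equation}\label{eq-expand}
\kappa_\pfr=\sum_{j=0}^{r-1}p^{-j-1}(p\kappa_j-\kappa_{j+1})\Lambda_j.
\end{equation}
Thus $C_{\min}$ is the simplicial cone spanned by the $\Lambda_{\pfr,j}$ for $\pfr\mid p$ and $0\leq j<r_\pfr$. In particular,
\begin{equation}\label{eq-one}
\one_\pfr=(p-1)\sum_{j=0}^{r-1}p^{-j-1}\Lambda_j.
\end{equation}
Replacing $\tau_0$ by $\tau_j$ replaces $\Lambda_0$ by $p^{-j}\Lambda_j$. Finally, \eqref{eq-onZ} says that
\begin{equation}\label{eq-back}
[\Lambda_{j+1}]-[\Lambda_{j-1}]=[w_j]+[w_{j+1}]=0\quad\textrm{ in }\Pic(Z_j)_\QQ.
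\end{equation}

\section{Partial Frobenius morphisms}

\subsection{Construction}

The operators of this section are well known (see for example \cite{DS}). We use a power of them which preserves $X$. Fix $\pfr\mid p$. Choose a positive multiple $h$ of $r_\pfr$ such that $\pfr^h=(\pi)$ for a totally positive element $\pi\equiv1\pmod N$.

\begin{lemma}\label{lem-Phi}
There is a $k$-morphism $\Phi_\pfr\colon X\to X$, together with isomorphisms
\[
\Phi_\pfr^*\omega_\tau\simeq\omega_\tau^{p^h}\quad(\tau\in\Sigma_\pfr),\qquad\Phi_\pfr^*\omega_\tau\simeq\omega_\tau\quad(\tau\notin\Sigma_\pfr),
\]
such that for $f\in M_\kappa$ one has $(\Phi_\pfr^*f)(q)=c_\kappa\sum_\nu a_\nu(f)q^{\pi\nu}$ with $c_\kappa\in k^\times$.
\end{lemma}

\begin{proof}
The kernel of the Frobenius $A\to A^{(p^h)}$ is maximal isotropic in $A[p^h]$. Its $\pfr$-primary part $C$ is therefore maximal isotropic in $A[\pi]$. Factor the Frobenius as
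\[
A\xrightarrow{\ \phi\ }A'=A/C\xrightarrow{\ \psi\ }A^{(p^h)}.
\]
Then $\pi\lambda$ descends to a $\cfr$-polarization of $A'$, and $\phi$ transports the level structure. This defines $\Phi_\pfr$. On differentials, $\phi^*$ is an isomorphism at $\tau\notin\Sigma_\pfr$ and $\psi^*$ is an isomorphism at $\tau\in\Sigma_\pfr$. Since $\sigma^h$ fixes $\Sigma_\pfr$ pointwise, we obtain the stated isomorphisms.

For $A=\mathrm{Tate}(q)$, the group $C$ is the $\pi$-torsion of $\GG_{\mathrm m}\otimes\dfr^{-1}$. Multiplication by $\pi$ on this torus identifies $A'$ with the base change of $\mathrm{Tate}(q)$ under $q^\nu\mapsto q^{\pi\nu}$. This identification respects the polarizations, and also the level structures because $\pi\equiv1\pmod N$. The maps $\phi$ and $\psi$ are induced by multiplication by $\pi$ and $p^h/\pi$. Hence our isomorphisms preserve the canonical differentials up to the nonzero constants $\tau(\pi)$ for $\tau\notin\Sigma_\pfr$ and $\tau(p^h/\pi)$ for $\tau\in\Sigma_\pfr$.
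\end{proof}

\begin{corollary}\label{cor-ample}
For all positive rational numbers $b_\pfr$, the class $\sum_\pfr b_\pfr[\one_\pfr]$ is ample on $X^*$.
\end{corollary}

\begin{proof}
Pulling back by $\Phi_\pfr^n$, we see that the weight $p^{hn}\one_\pfr+(\one-\one_\pfr)$ is semi-ample. By \eqref{eq-sections}, a multiple of its class has a finite base locus on $X^*$, so this class is nef. Dividing by $p^{hn}$ and letting $n$ tend to infinity shows that $[\one_\pfr]$ is nef. The class in the statement is thus the sum of a nef class and a positive multiple of $[\one]$.
\end{proof}

\subsection{Forms of partial weight zero}

\begin{proposition}\label{prop-zero}
Assume that $\kappa_\qfr=0$ for some $\qfr\mid p$. Then every element of $M_\kappa$ has a constant $q$-expansion. In particular, $\dim M_\kappa\leq1$.
\end{proposition}

\begin{proof}
The linear map $\Phi_\qfr^*$ sends $M_\kappa$ to itself. It is injective by Lemma \ref{lem-Phi}, hence bijective. Thus any $f\in M_\kappa$ lies in the image of $(\Phi_\qfr^*)^n$ for all $n$. If $a_\nu(f)\neq0$, it follows that $\nu\in\qfr^n\cfr^{-1}$ for all $n$, so $\nu=0$.
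\end{proof}

\begin{theorem}\label{thm-not-fg}
If $p$ is not inert in $F$, then $R$ is not finitely generated.
\end{theorem}

\begin{proof}
Fix $\pfr\mid p$ and put $\Sigma'=\Sigma\setminus\Sigma_\pfr$, which is not empty. For $\mu\in\ZZ^{\Sigma'}$, let $R_\mu$ be the sum of the $M_\kappa$ such that $\kappa$ restricts to $\mu$ on $\Sigma'$. This is a $\ZZ^{\Sigma'}$-grading of $R$. Suppose that $R$ has finitely many generators, which we may take homogeneous. By Dickson's lemma, only finitely many of the monomials of degree $\mu$ in these generators are minimal for divisibility. Hence $R_\mu$ is a finitely generated $R_0$-module. By Proposition \ref{prop-zero}, the elements of $R_0$ have constant $q$-expansions. We deduce that the $q$-expansions of the elements of $R_\mu$ form a finite-dimensional $k$-vector space.

Since $[\one]$ is ample, we have $\dim M_{a\one}\geq2$ for some $a\geq1$. Choose a nonzero $f\in M_{a\one}$ with $a_0(f)=0$. The forms $f_n=(\Phi_\pfr^*)^nf$ all lie in the same space $R_\mu$. By Lemma \ref{lem-Phi}, the smallest $\pfr$-adic valuation of an exponent occurring in $f_n(q)$ is strictly increasing in $n$. Hence the series $f_n(q)$ are linearly independent, which is a contradiction.
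\end{proof}

\section{A criterion for semi-ampleness}

\subsection{Preliminaries}\label{subsec-prelim}

We list the general results needed for Theorem 3. For a nef line bundle $\Lcal$ on a projective scheme $Y$, the exceptional locus $\EE(\Lcal)$ is the closure of the union of the irreducible closed subsets of positive dimension on which $\Lcal$ is not big. It carries the reduced structure. If $Y$ is integral and $\Lcal$ is big, then $\EE(\Lcal)\neq Y$ by Kodaira's lemma.

\begin{enumerate}[(1)]
\item A nef line bundle $\Lcal$ on a projective scheme over a field of characteristic $p$ is semi-ample if and only if its restriction to $\EE(\Lcal)$ is semi-ample (\cite[Theorem 0.2]{Keel}).
\item On such a scheme, semi-ampleness can be checked after pullback by a finite universal homeomorphism (\cite[Lemma 1.4]{Keel}).
\item A numerically trivial line bundle on a projective scheme over $\overline{\FF}_p$ is torsion (\cite[Lemma 2.16]{Keel}).
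\item Let $P$ be a reduced scheme of finite type over $k$. Let $\Rcal_P\subset P\times P$ be a reduced closed subscheme which is an equivalence relation on geometric points, and whose projections to $P$ are finite. Then there is a finite surjective morphism from $P$ to an algebraic space of finite type over $k$, whose geometric fibers are the equivalence classes (\cite[Theorem 6]{Kollar-quot}).
\item Let $f\colon\Gamma\to S$ be a projective morphism of schemes of finite type over $k$. A line bundle on $\Gamma$ which is semi-ample on the fiber over every point of $S$, closed or not, is $f$-semi-ample (\cite[Theorem 1.1]{CT}).
\end{enumerate}

The axioms of an equivalence relation in (4) are inclusions between closed subsets, so it suffices to check them on $k$-points.

\subsection{Proof of Theorem 3}

The hypotheses are inherited by reduced closed subschemes of $Y$. We argue by induction on $\dim Y$, the case of dimension zero being clear. We first note that for a curve $C\subset Y$,
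\begin{equation}\label{eq-curves}
\Lcal\cdot C=0\quad\Longleftrightarrow\quad C\textrm{ is contained in an equivalence class}.
\end{equation}
The direct implication is (b) for $Z=C$. For the converse, apply (a) to the curve $C\times\{y\}\subset\Rcal$, where $y\in C(k)$.

\paragraph{A subscheme which meets all classes.}
Let $Y_1$ be the union of the irreducible components of $Y$ on which $\Lcal$ is big (including isolated points), and let $Y_2$ be the union of the other components. Choose an ample effective Cartier divisor $H$ on $Y_2$, and put $Y'=Y_1\cup H$ with its reduced structure. The locus $\EE(\Lcal|_{Y'})$ has dimension less than $\dim Y$. By induction and (1), the bundle $\Lcal|_{Y'}$ is semi-ample. Let
\[
g\colon Y'\to P
\]
be the associated contraction. Thus $P$ is reduced and projective, $g_*\Ocal_{Y'}=\Ocal_P$, and a positive power of $\Lcal|_{Y'}$ is the pullback of an ample line bundle on $P$.

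By (b), every point of $Y_2(k)$ lies on a curve in $Y_2$ which is contained in its class. This curve meets $H$. Hence every connected component of every class meets $Y'$.

\paragraph{The quotient.}
The fibers of $g$ are connected, so by \eqref{eq-curves} each closed fiber is contained in a class. Therefore the image $\Rcal_P$ of $\Rcal\cap(Y'\times Y')$ in $P\times P$ is a closed equivalence relation. Again by \eqref{eq-curves}, the map $g$ contracts every curve of $Y'$ which is contained in a class. Hence the classes of $\Rcal_P$ are finite, and its projections to $P$ are finite morphisms. Let $P\to Q$ be the quotient given by (4). The algebraic space $Q$ is proper, being the image of $P$ by a finite surjective morphism.

Let $\Gamma\subset Y\times Q$ be the image of $\Rcal\cap(Y\times Y')$, with its reduced structure, and denote the two projections by
\[
u\colon\Gamma\to Y,\qquad f\colon\Gamma\to Q.
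\]
Since each class meets $Y'$, the proper morphism $u$ is bijective on $k$-points. Hence it is a finite universal homeomorphism, and $\Gamma$ is a projective scheme. By (2), it suffices to show that $u^*\Lcal$ is semi-ample. Note that $u$ identifies the closed fibers of $f$ with the classes. Moreover, the graph of $Y'\to P\to Q$ gives a morphism $s\colon Y'\to\Gamma$ such that $u\circ s$ is the inclusion.

\paragraph{Descent of the line bundle.}
By (a) and (3), we may replace $\Lcal$ by a power and assume that its two pullbacks to $\Rcal$ are isomorphic. The map $u\times u$ sends $(\Gamma\times_Q\Gamma)_{\mathrm{red}}$ to $\Rcal$. Fixing a geometric point in the second factor, we see that $u^*\Lcal$ is trivial on the reduction of every geometric fiber of $f$. By (2) and flat base change, it is semi-ample on every fiber. We apply (5) over an \'etale cover of $Q$ by an affine scheme, and find that $u^*\Lcal$ is $f$-semi-ample.

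Let $\Gamma\to Q'\to Q$ be the Stein factorization of $f$. As $u^*\Lcal$ is $f$-semi-ample and numerically trivial on the fibers, some positive power of it is the pullback of a line bundle $\Ncal$ on $Q'$. Since $g_*\Ocal_{Y'}=\Ocal_P$ and $Q'\to Q$ is finite, the morphism $s$ induces a finite morphism $P\to Q'$ over $Q$. The points of $Q'(k)$ are the connected components of the classes, and each of these meets $Y'$. Hence $P\to Q'$ is surjective. The pullback of $\Ncal$ to $P$ is ample, because $g^*$ is injective on Picard groups. The Nakai--Moishezon criterion for algebraic spaces (\cite[Theorem 3.11]{Kollar-proj}) now shows that $\Ncal$ is ample. Thus $u^*\Lcal$ is semi-ample, which proves Theorem 3. \qed

\section{Semi-ample weights and finite generation}

We keep the choices of section \ref{subsec-rays}. Fix positive rational numbers $a_\pfr$ and put
\[
D=\sum_{\pfr\mid p}a_\pfr[\Lambda_{\pfr,0}]\in\Pic(X^*)_\QQ.
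\]
We will apply Theorem 3 to a multiple of $D$.

\subsection{Modifications of a point}

\subsubsection{The walk attached to a point}

Let $x\in X(k)$ correspond to an abelian variety $A$. Let $\mathsf M=\bigoplus_\tau\mathsf M_\tau$ be its contravariant Dieudonn\'e module, with Frobenius $\mathsf F$ and Verschiebung $\mathsf V$. We normalize it so that $\mathsf M/p\mathsf M=H^1_{\mathrm{dR}}(A)$, with Hodge filtration $\mathsf V\mathsf M/p\mathsf M$. Each $\mathsf M_\tau$ is free of rank two over $W(k)$, and $\lambda_0$ endows it with a perfect alternating form.

Fix $\pfr$ and write $\mathsf M_i=\mathsf M_{\tau_i}$. Then $\mathsf V\mathsf M_{i-1}$ has colength one in $\mathsf M_i$. Consider the lattices
\[
L_i=\mathsf V^{-i}\mathsf M_i\subset\mathsf M_0[1/p]\qquad(i\in\ZZ).
\]
They form an increasing chain with steps of colength one. Their homothety classes $v_i$ therefore form a walk in the Bruhat--Tits tree of $\mathsf M_0[1/p]$. The semilinear map $\varphi=\mathsf V^{-r}$ acts on this tree, and $v_{i+r}=\varphi(v_i)$. The invariant $\Ha_{\tau_i}$ vanishes at $x$ if and only if $\mathsf V^2\mathsf M_{i-1}\subset p\mathsf M_{i+1}$. Comparing colengths, we obtain
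\begin{equation}\label{eq-backtrack}
x\in Z_i\quad\Longleftrightarrow\quad L_{i-1}=pL_{i+1}\quad\Longleftrightarrow\quad v_{i-1}=v_{i+1}.
\end{equation}
In this case we say that the walk turns back at $i$.

\subsubsection{Changing the walk}

For each $\pfr$, let $(v'_0,\dots,v'_r)$ be any walk with $v'_0=v_0$ and $v'_r=v_r$. It is represented by a unique chain $L_0=L'_0\subset\dots\subset L'_r$ with steps of colength one. The lattices $L_i$ and $L'_i$ have the same volume, so $L'_r=L_r$. Put $\mathsf M'_i=\mathsf V^iL'_i$, so that $\mathsf M'_r=\mathsf M'_0=\mathsf M_0$. We obtain a lattice $\mathsf M'=\bigoplus_\tau\mathsf M'_\tau$ in $\mathsf M[1/p]$. Since $\mathsf V\mathsf M'_{i-1}$ has colength one in $\mathsf M'_i$, it is stable under $\mathsf V$ and $\mathsf F=p\mathsf V^{-1}$. It is self-dual, because each $\mathsf M'_\tau$ has the same volume as $\mathsf M_\tau$.

By Dieudonn\'e theory, $\mathsf M'$ corresponds to an abelian variety $A'$ with a quasi-isogeny from $A$ which is an isomorphism on $\ell$-divisible groups for all $\ell\neq p$. The action of $\Ocal_F$, the $\cfr$-polarization and the level structure carry over to $A'$. They define a point $x'\in X(k)$.

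\begin{definition}
A point $x'$ obtained in this way is called a modification of $x$. The only modification of a cusp is the cusp itself.
\end{definition}

The quasi-isogeny identifies the trees of $x$ and $x'$, together with the ends of the walks. Hence modification is an equivalence relation on $X^*(k)$.

\begin{lemma}\label{lem-walk}
Two walks of length $r$ in a tree which have the same ends are connected by at most $r^2$ moves, each of which changes a single interior vertex.
\end{lemma}

\begin{proof}
If the distance between the ends is $r$, the two walks are equal. Otherwise, each of them turns back at some $j$ with $1\leq j\leq r-1$. If $j<r-1$, replacing $v_j$ by $v_{j+2}$ gives a walk which turns back at $j+1$. After at most $r-2$ moves on each walk, both satisfy $v_{r-2}=v_r$. By induction, at most $(r-2)^2$ moves make their first $r-2$ steps agree, and one more move adjusts $v_{r-1}$. The total is at most $(r-1)^2$.
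\end{proof}

\subsubsection{The equivalence relation}

\begin{proposition}\label{prop-R}
There is a reduced closed subscheme $\Rcal\subset X^*\times X^*$ whose $k$-points are the pairs $(x,x')$ such that $x'$ is a modification of $x$. The two pullbacks of $D$ to $\Rcal$ are numerically equivalent.
\end{proposition}

\begin{proof}
Fix $\pfr$ and $1\leq j\leq r-1$. We first describe the moves which change the vertex $v_j$. Let $A$ be the universal abelian scheme over $Z_j$. The $p$-th power map of $\Lie(A)$ sends the $\tau_{j+1}$-component to the $\tau_j$-component, by the transpose of $\Ha_{\tau_j}$. It therefore vanishes on the $\tau_{j+1}$-component. Hence this component is the Lie algebra of a finite flat $\Ocal_F$-stable subgroup of $A$ of order $p$, killed by Frobenius. Let $\phi\colon A\to B$ be the quotient by this subgroup, and let $\psi\colon B\to A$ satisfy $\psi\phi=p$. We endow $B$ with the polarization $\psi^*\lambda_0$ and with the level structure transported by $\phi$.

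At a point of $Z_j(k)$, the Dieudonn\'e module $\mathsf M_B$ of $B$ has colength one in $\mathsf M$ and contains $\mathsf F\mathsf M$. The cokernel $\mathsf V\mathsf M/\mathsf V\mathsf M_B$ of $\phi^*$ on differentials is supported at $\tau_{j+1}$. It follows that
\begin{equation}\label{eq-MB}
\mathsf M_{B,\tau}=\mathsf M_\tau\quad(\tau\neq\tau_j),\qquad\mathsf M_{B,j}=\mathsf F\mathsf M_{j+1}=\mathsf V\mathsf M_{j-1}.
\end{equation}
In particular, for $\tau\neq\tau_j,\tau_{j+1}$, the map $\phi^*\colon\omega_{B,\tau}\to\omega_\tau$ is an isomorphism at every closed point, hence on $Z_j$. By \eqref{eq-back}, the terms $w_j$ and $w_{j+1}$ of $(p^r-1)\Lambda_0=w_1+\dots+w_r$ cancel on $Z_j$. Therefore $D|_{Z_j}$ is a rational linear combination of the classes of the $\omega_{B,\tau}$ for $\tau\neq\tau_j,\tau_{j+1}$.

Let $T_{\pfr,j}$ be the scheme over $Z_j\times Z_j$ of isomorphisms between the two pullbacks of $B$ which respect the polarization, the action of $\Ocal_F$ and the level structure. It is finite over $Z_j\times Z_j$, hence projective. By the above, the two pullbacks of $D$ agree in $\Pic(T_{\pfr,j})_\QQ$.

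A $k$-point of $T_{\pfr,j}$ above $(x,x')$ gives a quasi-isogeny between the two abelian varieties which respects all structures. By \eqref{eq-MB}, it identifies their Dieudonn\'e modules away from $\tau_j$. Hence $x'$ is a modification of $x$. Conversely, suppose that $x'$ is obtained from $x$ by replacing $v_j$ by a different vertex. Two distinct vertices of a tree have at most one common neighbour, so $v_{j-1}=v_{j+1}$. Thus $x$ and $x'$ lie in $Z_j$. By \eqref{eq-MB} they have the same module $\mathsf M_B$, so $(x,x')$ lies in the image of $T_{\pfr,j}$.

Let $\Rcal$ be the union of the diagonal of $X^*$ and the images of all fiber products
\[
T_{\pfr_1,j_1}\times_X\dots\times_XT_{\pfr_n,j_n},\qquad1\leq n\leq d^2,
\]
under the two outer projections. This is a finite union of closed subsets. By Lemma \ref{lem-walk}, it has the required $k$-points. Every curve in $\Rcal$ lies in the diagonal or is dominated by a curve in one of these fiber products, where the two pullbacks of $D$ agree. This proves the last assertion.
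\end{proof}

\subsection{Positivity on Goren--Oort strata}

Fix $\pfr$. For an integer $0\leq m\leq r$ with $m\equiv r\pmod2$, define a locally closed subset of $X^*$ by
\[
Y_{\pfr,m}=\begin{cases}
(Z_m\cap\dots\cap Z_{r-1})\setminus(Z_1\cup\dots\cup Z_{m-1})&\textrm{if }m\geq1,\\
Z_0\cap\dots\cap Z_{r-1}&\textrm{if }m=0.
\end{cases}
\]
An empty intersection stands for $X^*$. For a family $\mathbf m=(m_\pfr)_\pfr$ of such integers, put $Y_{\mathbf m}=\bigcap_\pfr Y_{\pfr,m_\pfr}$.

\begin{lemma}\label{lem-normal}
Every point of $X^*(k)$ has a modification which lies in some $Y_{\mathbf m}$.
\end{lemma}

\begin{proof}
The cusps lie in $Y_{\pfr,r}$ for all $\pfr$. For a point of $X(k)$, we treat each $\pfr$ separately. Let $m$ be the distance from $v_0$ to $v_r$. Then $m\leq r$ and $m\equiv r\pmod2$.

If $m\geq1$, take the walk which follows the geodesic from $v_0$ to $v_r$ and then oscillates along its last edge. It turns back at $m,\dots,r-1$ and not at $1,\dots,m-1$. By \eqref{eq-backtrack}, the modification lies in $Y_{\pfr,m}$.

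If $m=0$, then $p^{r/2}\varphi$ is a $\sigma^r$-linear automorphism of $L_0$. By Lang's theorem it fixes a line in $L_0/pL_0$, so $\varphi$ fixes a neighbour $v$ of $v_0$. Take the walk which oscillates between $v_0$ and $v$. It turns back at $1,\dots,r-1$. It also turns back at $r$, because $v'_{r+1}=\varphi(v)=v=v'_{r-1}$. Since $Z_r=Z_0$, the modification lies in $Y_{\pfr,0}$.
\end{proof}

\begin{proposition}\label{prop-big}
Let $W\subset X^*$ be an integral closed subscheme of positive dimension whose generic point lies in some $Y_{\mathbf m}$. Then $D|_W$ is big.
\end{proposition}

\begin{proof}
For $\kappa,\kappa'\in\QQ^\Sigma$, write $\kappa\preceq\kappa'$ if a positive multiple of $[\kappa'-\kappa]|_W$ is the class of an effective Cartier divisor on $W$, possibly zero. We claim that for each $\pfr$, there is a rational number $c_\pfr>0$ such that
\begin{equation}\label{eq-claim}
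\one_\pfr\preceq c_\pfr\Lambda_{\pfr,0}.
\end{equation}
Granting this, $D|_W$ is the sum of an effective class and the restriction of $\sum_\pfr(a_\pfr/c_\pfr)[\one_\pfr]$. The latter is ample by Corollary \ref{cor-ample}, so $D|_W$ is big.

Fix $\pfr$ and put $m=m_\pfr$. Suppose first that $m=0$. By \eqref{eq-back}, the class $[\Lambda_j]|_W$ only depends on the parity of $j$. Since $r$ is even and $\Lambda_{j+r}=p^r\Lambda_j$, it is zero for all $j$. Hence both sides of \eqref{eq-claim} are trivial on $W$.

Suppose now that $m\geq1$. By \eqref{eq-back}, we have $[\Lambda_{j+1}]=[\Lambda_{j-1}]$ on $W$ for $m\leq j\leq r-1$. As $m\equiv r\pmod2$, this gives
\begin{equation}\label{eq-end}
[\Lambda_m]|_W=[\Lambda_r]|_W=p^r[\Lambda_0]|_W.
\end{equation}
On the other hand, for $0\leq j\leq m$ we have
\[
\frac{m-j}{m}\Lambda_0+\frac jm\Lambda_m-\Lambda_j=\sum_{i=1}^{m-1}\frac{\min(i,j)\,(m-\max(i,j))}{m}\,p^i\ha_i.
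\]
Indeed, both sides vanish for $j=0$ and $j=m$, and by \eqref{eq-Lambda} both have second difference $-p^j\ha_j$ at $0<j<m$. The divisors $Z_1,\dots,Z_{m-1}$ do not contain $W$, so the right-hand side is effective on $W$. Together with \eqref{eq-end}, this shows that
\[
\Lambda_j\preceq\frac{m-j+jp^r}{m}\,\Lambda_0\qquad(0\leq j\leq m).
\]
For $m<j\leq r$, the class $[\Lambda_j]|_W$ equals $[\Lambda_{m-1}]|_W$ or $[\Lambda_m]|_W$. Thus each of $\Lambda_0,\dots,\Lambda_{r-1}$ is bounded above by a positive multiple of $\Lambda_0$, and \eqref{eq-claim} follows from \eqref{eq-one}.
\end{proof}

\begin{proposition}\label{prop-D}
The class $D$ is semi-ample on $X^*$.
\end{proposition}

\begin{proof}
Let $Z\subset X^*$ be an integral closed subscheme of positive dimension. By Lemma \ref{lem-normal}, the first projections of the finitely many locally closed sets $\Rcal\cap(Z\times Y_{\mathbf m})$ cover $Z(k)$. Hence one of these sets dominates $Z$. Choose a closed point of its generic fiber over $Z$, and let $\widetilde Z\subset\Rcal$ be the closure of this point. We obtain surjective morphisms of projective varieties
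\[
Z\xleftarrow{\ p_1\ }\widetilde Z\xrightarrow{\ p_2\ }W,
\]
where $p_1$ is generically finite and the generic point of $W\subset X^*$ lies in $Y_{\mathbf m}$. By Proposition \ref{prop-R}, the classes $p_1^*D$ and $p_2^*D$ are numerically equivalent.

If $\dim W=\dim Z$, then $D|_W$ is big by Proposition \ref{prop-big}, and hence so is $D|_Z$. If $\dim W<\dim Z$, then every point of $\widetilde Z(k)$ lies on a curve contracted by $p_2$. The map $p_1$ is injective on such a curve and sends it into an equivalence class. Therefore every point of $Z(k)$ lies on a curve in $Z$ which is contained in a class.

When $Z$ is a curve, we find $D\cdot Z>0$ in the first case and $D\cdot Z=0$ in the second. Hence $D$ is nef. The same dichotomy gives hypothesis (b) of Theorem 3, and Proposition \ref{prop-R} gives (a).
\end{proof}

\subsection{Main results}

\subsubsection{Proof of Theorem 2}

Assume that $\kappa\in C_{\min}$ and that $\kappa_\pfr\neq0$ for all $\pfr$. By \eqref{eq-expand}, we may write $\kappa_\pfr=\sum_{j=0}^{r_\pfr-1}b_{\pfr,j}\Lambda_{\pfr,j}$, where $b_{\pfr,j}\geq0$ and $b_\pfr=\sum_jb_{\pfr,j}$ is positive. Then
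\[
\kappa=\sum_{(j_\pfr)_\pfr}\Big(\prod_\pfr\frac{b_{\pfr,j_\pfr}}{b_\pfr}\Big)\sum_\pfr b_\pfr\Lambda_{\pfr,j_\pfr}.
\]
The embeddings $\tau_{\pfr,0}$ were chosen arbitrarily. Hence Proposition \ref{prop-D} applies to the class of each inner sum, and $[\kappa]$ is semi-ample on $X^*$.

Conversely, let $\kappa\neq0$ be semi-ample. If $p\kappa_\tau<\kappa_{\sigma^{-1}\tau}$, then by Theorem \ref{thm-DK} all sections of all positive powers of $\omega^\kappa$ vanish on $Z_\tau$. Hence $\kappa\in C_{\min}$, and in particular its entries are non-negative. Since
\[
(p^r-1)e_j=\sum_{i=0}^{r-1}p^i\ha_{j+i},
\]
every sufficiently divisible multiple $n\kappa$ is the weight of a nonconstant monomial in the partial Hasse invariants. If $\kappa_\qfr=0$ for some $\qfr$, then this monomial spans $M_{n\kappa}$ by Proposition \ref{prop-zero}. As it has zeros on $X$, the weight $\kappa$ would not be semi-ample. \qed

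\begin{rmk}\label{rmk-ample}
If $\kappa$ lies in the interior of $C_{\min}$, then so does $\kappa-\varepsilon\one$ for a small rational number $\varepsilon>0$. Hence $[\kappa]$ is the sum of an ample class and a semi-ample class, and is ample on $X^*$. This recovers the Hilbert case of the main result of \cite{Yang}.
\end{rmk}

\subsubsection{Proof of Theorem 1}

By Theorem \ref{thm-not-fg}, it remains to treat the case where $p$ is inert. Put
\[
R_{\min}=\bigoplus_{\kappa\in C_{\min}\cap\ZZ^\Sigma}M_\kappa.
\]
A nonzero form vanishes to finite order along each $Z_\tau$. It is therefore the product of partial Hasse invariants and a form which is divisible by none of them. The latter lies in $R_{\min}$ by Theorem \ref{thm-DK}. Thus $R$ is generated by $R_{\min}$ and the $d$ elements $\Ha_\tau$, and it suffices to show that $R_{\min}$ is finitely generated.

Since there is only one prime above $p$, Theorem 2 shows that each of the classes $[\Lambda_0],\dots,[\Lambda_{d-1}]$ is semi-ample. Choose a positive multiple $\mu_j$ of $\Lambda_j$ which is an integral combination of the $\ha_\tau$, and such that the corresponding combination of the $Z_\tau$ is base point free on $X^*$. By \eqref{eq-sections}, the ring
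\[
R'=\bigoplus_{(n_j)\in\NN^d}M_{n_0\mu_0+\dots+n_{d-1}\mu_{d-1}}
\]
is the multigraded section ring of $d$ globally generated line bundles on the projective variety $X^*$. Such a ring is finitely generated, by a theorem of Zariski (\cite[Lemma 2.8]{HK}).

The weights $\mu_j$ span $C_{\min}$, so every homogeneous element of $R_{\min}$ has a power in $R'$. Hence $R_{\min}$ is integral over $R'$. Its field of fractions is finitely generated over $k$ by section \ref{subsec-moduli}, so it is a finite extension of that of $R'$. By the finiteness of integral closure, $R_{\min}$ is a finite $R'$-module. This completes the proof. \qed

\end{document}
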